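# Turán $(r+1,r)$-systems with maximum codegree of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For integers $s>r\ge2$, consider the $r$-uniform hypergraphs on $n$ vertices that have an edge inside every $s$-set. Their least possible maximum codegree is $(\tau(s,r)+o(1))n$, where $1-\tau(s,r)$ is the codegree Turán density of the complete hypergraph $K_s^{(r)}$.

For $s=r+1$, the known bounds were $1/r\le\tau(r+1,r)\le1/2$. We give a recursive probabilistic construction showing that $\tau(r+1,r)=\Theta(1/r)$. Consequently, every $\ell$-degree Turán density of $K_{r+1}^{(r)}$ is $1-\Theta(1/r)$, and so is the codegree threshold for $K_{r+1}^{(r)}$-factors. We also determine $\tau(r+\rho,r)$ within a factor $O(\ln r)$ for each fixed $\rho\ge2$.

## 1. Introduction

An $r$-graph $G\subseteq\binom{[n]}r$ is called a *Turán $(n,s,r)$-system* if no $s$-subset of $[n]$ is independent in $G$. The least edge density of such a system does not decrease with $n$, and its limit is denoted by $t(s,r)$. De Caen [1] proved that $t(s,r)\ge1/\binom{s-1}{r-1}$, which gives $t(r+1,r)\ge1/r$. Kim and Roush [9] and Frankl and Rödl [5] constructed systems of density $O(\ln r/r)$, and de Caen [2] conjectured that density $O(1/r)$ is impossible. This was refuted by Pikhurko [15]. More recently, Gao, Kuang, Pikhurko and Wang [6] showed that

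$$t(r+1,r)\le\frac4{r+2}\qquad\text{for every }r\ge1. \tag{1}$$

All these systems are very unevenly distributed. In [5], a set that misses some parts of a fixed partition can be extended to an edge arbitrarily. In [6] and [15], a suitable initial segment typically gives an edge whichever vertices follow it. We ask whether a Turán system can be equally sparse around *every* set of vertices.

Let $\Delta(G)$ be the *maximum codegree* of $G$, that is, the largest number of edges containing a common $(r-1)$-set. Define

$$\tau(s,r):=\lim_{n\to\infty}\frac1n\min\{\Delta(G): G\text{ is a Turán }(n,s,r)\text{-system}\}.$$

The limit exists by a result of Mubayi and Zhao [13], and $1-\tau(s,r)$ is the *codegree Turán density* of $K_s^{(r)}$. Averaging gives

$$\tau(s,r)\ge t(s,r)\ge 1\Big/\binom{s-1}{r-1}. \tag{2}$$

Czygrinow and Nagle [3] proved that $\tau(4,3)\le1/2$ and conjectured equality. Lo and Markström [10] obtained the general bound $\tau(s,r)\le1/(s-r+1)$. Sidorenko [17] derived further bounds from zero-sum problems in abelian groups; for fixed $s-r$, these do not tend to $0$ as $r\to\infty$. For fixed $r\ge3$ and $s\to\infty$, Lo and Zhao [12] showed that $\tau(s,r)=\Theta(\ln s/s^{r-1})$. In that range, therefore, $\tau$ and $t$ have different orders of magnitude.

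We concentrate on the case $s=r+1$. To the best of our knowledge, no upper bound smaller than $1/2$ was known here for any $r$. Our main result determines the order of magnitude.

**Theorem 1.1.** *There is an absolute constant $C$ such that, for every $r\ge2$,*

$$\frac1r\le\tau(r+1,r)\le\frac Cr.$$

*Equivalently, the codegree Turán density of $K_{r+1}^{(r)}$ is $1-\Theta(1/r)$.*

This strengthens Pikhurko's bound $t(r+1,r)=O(1/r)$ from the average codegree to the maximum codegree. Our constant is large, so it does not improve the constant in (1), which is used in the proof. For larger cliques we lose a logarithmic factor.

**Theorem 1.2.** *For every fixed $\rho\ge2$, we have $\Omega(r^{-\rho})\le\tau(r+\rho,r)\le O(r^{-\rho}\ln r)$ as $r\to\infty$.*

Several ingredients come from earlier work. Locating the vertex to be deleted by a checksum goes back to [9, 5]. Adding up colourings of the parts of a partition is the idea behind the product construction of Phelps [14]; it was applied to Turán problems in large uniformity in [18, 16]. Letting one part of an edge select a random structure on the remainder is the method of [10], and the symmetric use of initial and final segments follows [6]. The new ingredient is Lemma 3.2. It repairs the failures of the product construction so cheaply that the construction can be iterated indefinitely with bounded total loss.

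Section 2 gives applications to minimum degree thresholds. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

## 2. Applications to minimum degree thresholds

For $0\le\ell<r$, the *$\ell$-degree Turán density* $\pi_\ell(F)$ of an $r$-graph $F$ is the supremum of those $\pi$ for which there are arbitrarily large $F$-free $r$-graphs with every $\ell$-set in at least $\pi\binom{n-\ell}{r-\ell}$ edges, where $n$ is the number of vertices. By averaging, $\pi_0(F)\ge\pi_1(F)\ge\dots\ge\pi_{r-1}(F)$. Thus Theorem 1.1 and (2) give the following.

**Corollary 2.1.** *For all $r\ge2$ and $0\le\ell<r$, we have $1-C/r\le\pi_\ell(K_{r+1}^{(r)})\le1-1/r$.*

A *$K_{r+1}^{(r)}$-factor* is a partition of the vertex set into copies of $K_{r+1}^{(r)}$. Let $\phi_r$ be the infimum of those $\phi$ such that minimum codegree at least $\phi n$ forces a $K_{r+1}^{(r)}$-factor for all large $n$ divisible by $r+1$. It is known that $\phi_3=3/4$, see [8, 11].

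**Corollary 2.2.** *We have $\phi_r=1-\Theta(1/r)$.*

*Proof.* Theorem 1.1 gives $\phi_r\ge1-C/r$. Upper bounds on $\phi_r$ were obtained by Lo and Markström [11]; for completeness we show that $\phi_r\le1-1/(10r)$.

Let $G$ be the complement of the given $r$-graph, so $\Delta(G)\le n/(10r)$, and put $N:=n/(r+1)$. Say that a vertex $x$ *conflicts* with an $r$-set $e\not\ni x$ if $e\cup\{x\}$ contains an edge of $G$ through $x$. Partition $[n]$ uniformly at random into $r$-sets $e_1,\dots,e_N$ and an $N$-set $W$. Each of the following quantities has expectation at most $(1/10+o(1))N$:

- the number of vertices of $W$ in conflict with a given $r$-set;
- the number of sets $e_i$ in conflict with a given vertex;
- the number of sets $e_i$ that belong to $G$.

A transposition of two vertices changes each quantity by at most $2$. By Azuma's inequality and a union bound, there is a partition for which all of them are at most $N/8$.

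For each $e_i\in G$, exchange one of its vertices with a previously unused vertex of $W$ that does not conflict with $e_i$. Now no $e_i$ belongs to $G$. At most $N/8$ exchanges were made, so the bipartite graph of non-conflicting pairs $(e_i,w)$ with $w\in W$ has minimum degree at least $3N/4$. By Hall's theorem it has a perfect matching, which yields the factor. ∎

## 3. Proof of Theorem 1.1

We first construct a system of small codegree that covers almost all sets. We then obtain a Turán system on a vertex set of size polynomial in $r$, and finally pass to arbitrarily large vertex sets.

We write $X+x$ for $X\cup\{x\}$ when $x\notin X$, and $X-x$ for $X\setminus\{x\}$ when $x\in X$. The following forms of the Chernoff bound can be found in [7, Section 2.1].

**Fact 3.1.** *If $\xi$ is a sum of independent $[0,1]$-valued random variables and $\mathbb E\xi\le\mu$, then $\mathbb P(\xi\ge2\mu)\le e^{-\mu/3}$. If $\xi$ is hypergeometric and $0\le a\le\mathbb E\xi$, then $\mathbb P(|\xi-\mathbb E\xi|\ge a)\le2\exp(-a^2/(3\mathbb E\xi))$.*

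Let $\chi:2^V\to\mathbb Z_q$ be a colouring of all subsets of a finite set $V$. A set $U\subseteq V$ is *polychromatic* under $\chi$ if all $q$ colours occur among the sets $U-u$ with $u\in U$. The *load* of $\chi$ is

$$\max_{S\subseteq V,\ g\in\mathbb Z_q}\ \bigl|\{x\in V\setminus S:\chi(S+x)=g\}\bigr|.$$

**Lemma 3.2.** *There is an absolute constant $c>0$ with the following property. Let $k\ge2$ be a power of $2$, and let $|V|$ be a positive multiple of $k^2$. Then there are an integer $q$ with $ck\le q\le k$ and a random colouring $\chi:2^V\to\mathbb Z_q$ such that*

(i) *the load of $\chi$ is always at most $2|V|/q$;*

(ii) *each fixed $U\subseteq V$ with $\bigl||U|-k\bigr|\le k^{0.9}$ is polychromatic with probability at least $1-k^{-6}$.*

The idea is to split $V$ into parts and add up colourings of the parts given by induction. This alone does not reduce the failure probability. We therefore use independent colourings for different vectors of intersection sizes, so that only a few failures occur near a typical set. These few failures can be repaired by recolouring a small reserve of sets at random.

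*Proof.* Let $k_0$ be a sufficiently large absolute constant, and put

$$\alpha(k):=\sum_{i:\ k_0<2^i\le k}2^{1-i/8}.$$

We may assume that $\alpha(k)\le1/3$ for all $k$. We prove by induction on $k$ that (ii) can be achieved together with

$$(1-\alpha(k))\frac{k}{k_0}\le q\le k\qquad\text{and}\qquad\operatorname{load}(\chi)\le(1+3\alpha(k))\frac{|V|}q. \tag{3}$$

This gives the lemma with $c=2/(3k_0)$. If $k\le k_0$, take $q=1$; then every non-empty set is polychromatic.

Suppose that $k>k_0$. Write $k=Kh$, where $K$ and $h$ are powers of $2$ with $K\le h\le2K$, and set $\delta:=K^{-1/4}$. Since $\delta\le2k^{-1/8}$ and $h<k$, we have

$$\alpha(h)+\delta\le\alpha(k). \tag{4}$$

The number $|V|/K$ is a multiple of $h^2$. Let $q_0\le h$ be the number of colours given by the induction hypothesis for $h$ and a set of size $|V|/K$.

**The initial colouring.** Partition $V$ uniformly at random into equal parts $V_j$, $j\in\mathbb Z_K$. For $X\subseteq V$, define

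$$X_j:=X\cap V_j,\qquad z(X):=(|X_j|)_{j\in\mathbb Z_K},\qquad\sigma(X):=\sum_j j\,|X_j|\in\mathbb Z_K.$$

Let $\mathbf 1_j$ denote the $j$-th unit vector. For every integer vector $z$ and every $j$, take a random colouring $\chi_{z,j}:2^{V_j}\to\mathbb Z_{q_0}$ given by the induction hypothesis. These colourings are chosen independently, and only finitely many of them are used.

Fix $Q\subseteq\mathbb Z_K$ of size $\lfloor\delta K\rfloor$, and call $X$ *reserved* if $\sigma(X)\in Q$. Our set of colours is $(\mathbb Z_K\setminus Q)\times\mathbb Z_{q_0}$. Its size $q$ satisfies $(1-\delta)Kq_0\le q\le Kq_0$, so the first part of (3) follows from (4). We identify this set with $\mathbb Z_q$ by an arbitrary bijection.

The *initial colour* of a non-reserved set $X$ is

$$\Bigl(\sigma(X),\ \sum_j\chi_{z(X),j}(X_j)\Bigr). \tag{5}$$

For reserved sets, number the vertices by $1,\dots,|V|$ so that every part is an interval. The initial colour of a reserved set is the sum of its elements modulo $q$.

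**The repair.** A *defect* of $X$ is a pair $(i,j)$ of distinct elements of $\mathbb Z_K$ such that $X_j$ is not polychromatic under $\chi_{z(X)+\mathbf 1_i-\mathbf 1_j,\,j}$. Let $D(X)$ be the number of defects. We say that $X$ *requests* every colour whose first coordinate is $\sigma(X)+i-j$ for some defect $(i,j)$. Thus $X$ requests at most $q_0D(X)$ colours. Put

$$p:=\frac{\delta^2}{2q_0}\qquad\text{and}\qquad\Lambda:=\frac{\delta|V|}{Kq_0}.$$

Each reserved set $X$ with $D(X)\le1/\delta$ now *proposes* at most one colour, independently of all other sets. It proposes each requested colour with probability exactly $p$, and otherwise proposes nothing. This is possible because $pq_0/\delta\le1$.

Call $S$ *overloaded* if some colour is proposed by more than $\Lambda$ sets of the form $S+x$. If $X$ proposes a colour and none of the sets $X-x$ is overloaded, let $\chi(X)$ be that colour. In all other cases, let $\chi(X)$ be the initial colour of $X$.

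**The load.** Fix $S\subseteq V$ and a colour $(a,g)$. There are three ways in which $S+x$ can receive this colour.

First, $S+x$ may be non-reserved. Then $x\in V_j$ for $j=a-\sigma(S)$. Hence $z:=z(S+x)$ does not depend on $x$, and (5) prescribes the value of $\chi_{z,j}(S_j+x)$. By induction, there are at most $(1+3\alpha(h))|V|/(Kq_0)$ such $x$.

Second, $S+x$ may be reserved and have initial colour $(a,g)$. Then $x$ lies in one of $|Q|$ parts and in a prescribed residue class modulo $q$. As $|V|\ge k^2\ge Kq$, there are at most $|Q|\lceil|V|/(Kq)\rceil\le2\delta|V|/q$ such $x$.

Third, $S+x$ may receive the colour that it proposed. Then $S$ is not overloaded, so there are at most $\Lambda$ such $x$.

Since $q\le Kq_0$, the total is at most $(1+3\alpha(h)+3\delta)|V|/q$. By (4), this proves the second part of (3).

**The failure probability.** Fix $U$ as in (ii). Call an event *negligible* if its probability is at most $k^{O(1)}\exp(-\Omega(K^{1/4}))$, where the implicit constants do not depend on $k_0$. As $K\ge\sqrt{k/2}$ and $k_0$ is large, it suffices to show that $U$ is polychromatic outside a negligible event.

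Each $|U_j|$ is hypergeometric, and its mean differs from $h$ by at most $k^{0.9}/K\le h^{0.9}/3$. By Fact 3.1, outside a negligible event we have

$$\bigl||U_j|-h\bigr|\le\tfrac23h^{0.9}\qquad\text{for every }j.$$

Fix such a partition. Let $\mathcal S$ be the family of sets obtained from $U$ by deleting two vertices; thus $|\mathcal S|=O(k^2)$. If $X=S+x$ with $S\in\mathcal S$, then $\bigl||X_j|-h\bigr|\le h^{0.9}$ for all $j$. The induction hypothesis therefore gives $\mathbb E\,D(X)\le K^2h^{-6}$. In particular, this applies to $X=U-u$.

We claim that, outside a negligible event,

$$D(U-u)\le\frac1\delta\quad\text{for all }u\in U,\qquad Z(S):=\frac K{|V|}\sum_{x\notin S}D(S+x)\le\frac1\delta\quad\text{for all }S\in\mathcal S. \tag{6}$$

Different pairs $(i,j)$ involve different colourings. Hence $D(U-u)$ is a sum of independent indicators, and its mean is at most $1$.

For $Z(S)$, consider the triples $(x,i,j)$ that involve a given colouring $\chi_{z,j}$. If $x\in V_l$, then

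$$\mathbf 1_l+\mathbf 1_i=z+\mathbf 1_j-z(S).$$

This leaves at most two possibilities for $(l,i)$, and hence at most $2|V|/K$ triples. So $Z(S)$ is a sum of independent $[0,2]$-valued variables, one for each $(z,j)$, and $\mathbb E\,Z(S)\le K^3h^{-6}\le1$. By Fact 3.1, each inequality in (6) fails with probability at most $\exp(-1/(12\delta))$. The claim follows by a union bound.

Fix colourings $\chi_{z,j}$ that satisfy (6), so that only the proposals remain random. For $S\in\mathcal S$, the expected number of sets $S+x$ proposing a given colour is at most

$$p\sum_{x\notin S}D(S+x)\le\frac{p|V|}{\delta K}=\frac\Lambda2.$$

Also, $\Lambda\ge\delta k\ge K^{1/4}$. By Fact 3.1, the event that some $S\in\mathcal S$ is overloaded is negligible. Outside this event, every set $U-u$ that proposes a colour receives it.

Finally, fix a colour $(a,g)$, and put $j:=\sigma(U)-a$ and $z:=z(U)-\mathbf 1_j$. For $u\in U_j$, the set $U-u$ is not reserved and has colour

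$$\Bigl(a,\ \chi_{z,j}(U_j-u)+\sum_{i\ne j}\chi_{z,i}(U_i)\Bigr).$$

If $U_j$ is polychromatic under $\chi_{z,j}$, then one of these colours is $(a,g)$.

Suppose that it is not. Take any $i$ with $\sigma(U)-i\in Q$ and any $u\in U_i$. Then $X:=U-u$ is reserved, and $i\ne j$ because $a\notin Q$. Moreover,

$$X_j=U_j,\qquad z(X)+\mathbf 1_i-\mathbf 1_j=z,\qquad\sigma(X)+i-j=a.$$

So $(i,j)$ is a defect of $X$, and $X$ requests $(a,g)$. By (6), it proposes this colour with probability $p$. There are at least $|Q|h/2\ge\delta Kh/4$ such sets $X$. The probability that none of them proposes $(a,g)$ is at most

$$\exp(-p\delta Kh/4)\le\exp(-\delta^3K/8)=\exp(-K^{1/4}/8).$$

A union bound over the $q\le k$ colours completes the proof. ∎

Next, we cover all sets when the number of vertices is polynomial in the uniformity.

**Lemma 3.3.** *Let $k$ be a sufficiently large power of $2$, let $M:=k^3$, and let $2k-1\le m\le12k$. Then there is a Turán $(M,m+1,m)$-system $G$ with $\Delta(G)\le12M/(ck)$.*

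*Proof.* Apply Lemma 3.2 to $V=[M]$. Choose a colour uniformly at random, and let $H$ consist of the $(k-1)$-sets of this colour. Then:

- $\Delta(H)\le2M/q$ always holds;
- each $(k-1)$-set belongs to $H$ with probability $1/q$;
- each $k$-set contains no edge of $H$ with probability at most $M^{-2}$.

For every $Y\in\binom{[M]}{m+1-k}$, let $H_Y$ be an independent copy of $H$.

Write $L_\ell(X)$ and $R_\ell(X)$ for the sets of the $\ell$ smallest and the $\ell$ largest elements of $X$. Define

$$G_L:=\Bigl\{e\in\tbinom{[M]}m: L_{k-1}(e)\in H_{e\setminus L_{k-1}(e)}\Bigr\}.$$

Call an $(m+1)$-set $U$ *left-bad* if $L_k(U)$ contains no edge of $H_{U\setminus L_k(U)}$. If $U$ is not left-bad, then the union of such an edge with $U\setminus L_k(U)$ is an edge of $G_L$ inside $U$. Define $G_R$ and *right-bad* sets symmetrically.

Let $G_0$ consist of all $m$-subsets of the sets that are both left-bad and right-bad. Then $G:=G_L\cup G_R\cup G_0$ is always a Turán $(M,m+1,m)$-system.

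Fix an $(m-1)$-set $S$. We first count the vertices $x$ with $S+x\in G_L$. If $x\in L_{k-1}(S+x)$, then the condition reads $L_{k-2}(S)+x\in H_{S\setminus L_{k-2}(S)}$, which holds for at most $2M/q$ vertices. Otherwise, it reads $L_{k-1}(S)\in H_{(S\setminus L_{k-1}(S))+x}$. These events are independent for different $x$, and each has probability $1/q$. By Fact 3.1, at most $2M/q$ of them occur, except with probability at most $e^{-k^2/3}$. The same estimates hold for $G_R$.

To deal with $G_0$, let

$$\mathcal Y_L:=\{U\setminus L_k(U): U\supseteq S\text{ is left-bad}\},$$

and define $\mathcal Y_R$ symmetrically. The event $Y\in\mathcal Y_L$ is determined by $H_Y$, so these events are independent. Also, $\mathbb E|\mathcal Y_L|\le\binom M2M^{-2}\le1$. By Fact 3.1, $|\mathcal Y_L|\le k^2$ except with probability at most $e^{-k^2/6}$, and likewise for $\mathcal Y_R$.

If $S+x\in G_0$, then some $U\supseteq S+x$ is both left-bad and right-bad. The sets $L_k(U)$ and $R_k(U)$ are disjoint, so $x$ lies outside at least one of them. Hence $x\in Y\setminus S$ for some $Y\in\mathcal Y_L\cup\mathcal Y_R$. Each such $Y$ has $|Y\setminus S|\le2$, so there are at most $4k^2\le4M/q$ choices of $x$.

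Thus $S$ lies in at most $12M/q\le12M/(ck)$ edges of $G$, except with probability at most $4e^{-k^2/6}$. There are at most $M^{12k}=e^{36k\ln k}$ sets $S$, so some outcome works for all of them. ∎

The last step is stated for general $\rho$, since it is also used in Section 4.

**Lemma 3.4.** *Let $r,\rho,w,M$ be positive integers with $\rho+2\le w\le(r+\rho)/3$ and $M\ge r+\rho$, and let $\beta>0$. Suppose that, for every $m$ with $w-\rho\le m\le r$, we have $t(m+\rho,m)\le\beta$ and there is a Turán $(M,m+\rho,m)$-system $G_m$ with $\Delta(G_m)\le\beta M$. Then*

$$\tau(r+\rho,r)\le2\beta+\frac rM.$$

*Proof.* Let $n\to\infty$, and partition $[n]$ into $M$ *cells* of size at most $\lceil n/M\rceil$. For $X\subseteq[n]$, define:

- $I(X)\subseteq[M]$, the set of indices of the cells containing exactly one vertex of $X$;
- $A(X)\subseteq X$, the set consisting of the least vertex of $X$ in each cell that $X$ meets;
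- $B(X):=X\setminus A(X)$.

Considering each cell separately, we see that

$$|X|\le|I(X)|+2|B(X)|. \tag{7}$$

For every $A\subseteq[n]$ with $m:=r-|A|\ge w-\rho$, let $J_A$ be a minimum Turán $(n,m+\rho,m)$-system whose vertices are permuted uniformly at random, independently for different $A$. Each $m$-set belongs to $J_A$ with probability at most $t(m+\rho,m)\le\beta$. For all other $A$, put $J_A:=\emptyset$.

Let $G$ consist of those $e\in\binom{[n]}r$ for which

$$I(e)\in\bigcup_{m=w-\rho}^rG_m\qquad\text{or}\qquad B(e)\in J_{A(e)}. \tag{8}$$

Take any $(r+\rho)$-set $U$. By (7), $|I(U)|\ge w$ or $|B(U)|\ge w$. In the first case, we can remove $\rho$ elements from $I(U)$ to obtain an edge of $G_{|I(U)|-\rho}$. Deleting the corresponding vertices from $U$ gives an edge of $G$.

In the second case, $B(U)$ contains an edge $B$ of $J_{A(U)}$. The $r$-set $e:=A(U)\cup B$ has $A(e)=A(U)$ and $B(e)=B$, so $e\in G$. Thus $G$ is a Turán $(n,r+\rho,r)$-system.

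Now fix an $(r-1)$-set $S$. At most $r\lceil n/M\rceil$ vertices lie in cells that meet $S$. If $x$ lies in any other cell, say the $i$-th one, then

$$I(S+x)=I(S)+i,\qquad A(S+x)=A(S)+x,\qquad B(S+x)=B(S).$$

Hence $S+x$ satisfies the first condition in (8) for at most $\beta M\lceil n/M\rceil$ such $x$. It satisfies the second condition with probability at most $\beta$, independently for different $x$. By Hoeffding's inequality, the latter happens at most $\beta n+n^{2/3}$ times, except with probability at most $\exp(-2n^{1/3})$. A union bound over $S$ gives an outcome with $\Delta(G)\le(2\beta+r/M+o(1))n$. ∎

*Proof of Theorem 1.1.* The lower bound is (2). For the upper bound, we may assume that $r$ is large. Let $k$ be the power of $2$ with $(r+1)/12<k\le(r+1)/6$, and put

$$\rho:=1,\qquad w:=2k,\qquad M:=k^3,\qquad\beta:=\frac{12}{ck}.$$

For $2k-1\le m\le r$, inequality (1) gives $t(m+1,m)\le2/k\le\beta$, and Lemma 3.3 provides the system $G_m$. By Lemma 3.4,

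$$\tau(r+1,r)\le\frac{24}{ck}+\frac r{k^3}=O\!\left(\frac1r\right).\qquad∎$$

## 4. The case when $s\ge r+2$

For larger $\rho$, we replace Lemma 3.3 by an application of the Local Lemma [4]. It states that a family of events can be simultaneously avoided if each has probability at most $P$, each is mutually independent of all but at most $d\ge1$ others, and $4Pd\le1$.

*Proof of Theorem 1.2.* The lower bound is (2). Let $r$ be large, and put

$$w:=\lfloor r/3\rfloor,\qquad M:=r^{\rho+1},\qquad p:=\frac{(2\rho+1)\ln M}{\binom w\rho}.$$

Given $m$ with $w-\rho\le m\le r$, select each $m$-subset of $[M]$ independently with probability $p$.

There are two kinds of bad events. A given $(m+\rho)$-set contains no selected set with probability at most $\exp(-p\binom w\rho)=M^{-2\rho-1}$. By Fact 3.1, a given $(m-1)$-set lies in more than $2pM$ selected sets with probability at most $e^{-pM/3}\le M^{-2\rho-1}$.

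Each bad event is determined by at most $M^\rho$ of the $m$-sets, and each $m$-set affects at most $M^\rho+m\le2M^\rho$ bad events. So the Local Lemma applies with $d=2M^{2\rho}$. It gives a Turán $(M,m+\rho,m)$-system $G_m$ with $\Delta(G_m)\le2pM$.

Pikhurko [15, Theorem 1.2] proved that $t(m+\rho,m)=O(m^{-\rho})$ for fixed $\rho$; see also [6, Proposition 5.1]. This is at most $2p$ for large $r$. Lemma 3.4 with $\beta:=2p$ now yields

$$\tau(r+\rho,r)\le4p+r^{-\rho}=O(r^{-\rho}\ln r).\qquad∎$$

We do not know whether the logarithm in Theorem 1.2 is necessary for any $\rho\ge2$. Using Lemma 3.2 for one deleted vertex at a time does not remove it, since that leaves codegrees of order $n/r$. It also remains open whether $r\cdot\tau(r+1,r)\to1$ as $r\to\infty$.
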